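\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
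\newcommand{\cX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title[Global dimension and the $J$-equation]{The Global Dimension Function at Large Volume\\ and the $J$-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotically optimal Bogomolov--Gieseker type inequality for Bridgeland semistable objects at large volume, on every smooth complex projective variety and for every nef divisor. The optimal constant is the numerical threshold for Donaldson's $J$-equation. As a consequence, we determine the leading correction to the global dimension function on every smooth minimal model $X$: along the ray of an ample class $H$, it equals $\dim X+\kappa/(\pi t)+o(1/t)$, where $\kappa$ is the supremum of the $J$-slopes of $K_X$ on the subvarieties of $X$. The global dimension function therefore detects $J$-semistability and the canonical volume. When $K_X$ is ample, its renormalization is minimized exactly at the canonical polarization.
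\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Li \cite{Li2026}, every smooth complex projective variety carries stability conditions in the sense of Bridgeland \cite{Bridgeland}. They are induced from products of elliptic curves and lie near the large volume limit. The construction says little about which Chern characters semistable objects can have. On a surface, the basic constraint is the Bogomolov inequality, which reflects the existence of Hermitian--Einstein metrics. Here we prove a quadratic inequality in every dimension whose optimal constant is governed by another equation of K\"ahler geometry, and we use it to compute the global dimension function.

\subsection{Motivations}
The global dimension of a stability condition $\sigma=(\cP,Z)$, introduced in \cite{IQ,Qiu}, is
\[
 \gldim(\sigma)=\sup\{\phi_2-\phi_1\mid \Hom(\cP(\phi_1),\cP(\phi_2))\ne0\}.
\]
On a smooth projective variety $X$ of dimension $n$, it is at least $n$ \cite{KOT}. Wu and Zhang \cite{WZ} showed that it tends to $n$ at large volume, and that the value $n$ is never attained if $K_X$ is big and nef. For a curve of genus $g\geq1$ and the central charge $-\deg+(\beta+\ii\alpha)\operatorname{rk}$, they found the formula
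\begin{equation}\label{eq:curve}
 \gldim=1+\frac2\pi\arctan\Bigl(\frac{g-1}{\alpha}\Bigr).
\end{equation}
Thus the excess $\gldim-n$ behaves like a curvature. This raises two questions. Which geometric quantity does it measure in higher dimension? What replaces the missing minimizer on a variety of general type? Since the global dimension is a supremum over all semistable objects, an answer requires sharp estimates that are uniform in the object.

\subsection{Main results}
Let $H$ be an ample $\QQ$-divisor on $X$. For $t\gg0$, Li's construction gives a canonical stability condition $\sigma_{tH}$ with central charge
\[
 Z_{tH}(E)=-\int_X e^{-\ii tH}\ch(E)\td(X);
\]
see Proposition~\ref{prop:family}. For a $\QQ$-divisor $D$, put
\[
 \kappa_V(D,H)=\dim V\cdot\frac{D\cdot H^{\dim V-1}\cdot V}{H^{\dim V}\cdot V},
 \qquad
 \kappa(D,H)=\sup_V\kappa_V(D,H),
\]
where $V$ runs over the positive-dimensional subvarieties of $X$, including $X$. We call $\kappa(D,H)$ the \emph{$J$-threshold}. For ample $D$, these slopes control the solvability of Donaldson's $J$-equation $\tr_\omega\delta=\mathrm{const}$, with $\omega\in c_1(H)$ and $\delta\in c_1(D)$ \cite{Donaldson,LS,Chen,DP,Song}.

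\begin{theorem}[Theorem~\ref{thm:gldim}]\label{thm:intro-gldim}
Let $X$ be a smooth projective variety of dimension $n$ with $K_X$ nef, and let $H$ be ample. As $t\to\infty$,
\[
 \gldim(\sigma_{tH})=n+\frac{\kappa(K_X,H)}{\pi t}+o\Bigl(\frac1t\Bigr).
\]
\end{theorem}

For curves, this agrees with \eqref{eq:curve}. In higher dimension, a proper subvariety can determine the answer. Write $\Gamma(H)=\lim_{t\to\infty}\pi t\,(\gldim(\sigma_{tH})-n)$.

\begin{corollary}[Corollary~\ref{cor:main}]
Assume that $K_X$ is nef.
\begin{enumerate}
\item We have $\Gamma(H)\ge nK_X\cdot H^{n-1}/H^n$, with equality if and only if $(H,K_X)$ is $J$-slope semistable.
\item We have $\inf_H \Gamma(H)^n\,H^n=n^nK_X^n$. If $K_X$ is big, the infimum is attained at $H$ if and only if $H$ is numerically proportional to $K_X$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:intro-gldim} follows from our main result, which makes no assumption on $K_X$. For a cohomology class $\alpha$, let $Z_{tH}(\alpha E)$ be the integral above with $\alpha$ inserted. For a semistable object $E$, set
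\[
 \lambda_D(E)=t\,\frac{Z_{tH}(DE)}{Z_{tH}(E)}.
\]

\begin{theorem}[Theorem~\ref{thm:disc}]\label{thm:intro-disc}
Let $X$ be a smooth projective variety, $H$ ample and $D$ nef, and put $\kappa=\kappa(D,H)$. As $t\to\infty$, the closed convex hull of the numbers $\lambda_D(E)$, with $E$ running over all $\sigma_{tH}$-semistable objects, converges to the disc
\[
 \Delta_\kappa=\{\lambda\in\C\mid |\lambda|^2\le\kappa\im\lambda\}.
\]
In particular, for every $\eps>0$ and all $t\ge t_0(\eps)$, every semistable object satisfies
\begin{equation}\label{eq:BG}
 \kappa\,t\im\bigl(Z_{tH}(DE)\overline{Z_{tH}(E)}\bigr)-t^2|Z_{tH}(DE)|^2\ \ge\ -\eps\,|Z_{tH}(E)|^2,
\end{equation}
and this fails for any smaller nonnegative constant in place of $\kappa$.
\end{theorem}

For $D=H$ we have $\kappa=n$. Put $e_k=H^{n-k}(\ch(E)\td(X))_k$. The left side of \eqref{eq:BG} is then $t^2(e_1^2-2e_0e_2)$ on a surface, and
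\[
 \tfrac{t^2}{2}\bigl(t^2(e_1^2-2e_0e_2)+4e_2^2-6e_1e_3\bigr)
\]
on a threefold. These are the Bogomolov form and the quadratic form of \cite{BMT,BMS}. Inequalities of the latter type with error terms are known on all threefolds \cite{CF,LLPZ}, and Liu \cite{Liu} proved quadratic inequalities for the fibre class of a product with a curve. Comparisons between Bridgeland stability and equations of $J$-type have been made for line bundles, mainly on surfaces; see \cite{CS,Fan}. Theorem~\ref{thm:intro-disc} applies to all semistable objects at once, in any dimension.

The proof does not put a metric on $E$. We form a family $\cX\to B$ with general fibre $X$ whose special fibres are deformations to the normal cones of many divisors in $|D|$, as in \cite{RT,LS}. The pullback of $E$ to $\cX$ has phases in an interval of length one, which gives an inequality for every ample class on $\cX$. This step is in the spirit of \cite{AP} and of the positivity lemma of \cite{BM}. We then choose the divisors at random. A K\"ahler metric provided by Chen's theorem \cite{Chen} produces an ample class for which the inequality is sharp. The use of a highly ramified base to combine many degenerations is borrowed from Faltings and W\"ustholz \cite{FW}.

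\subsection{Contents}
Section~\ref{sec:pre} collects the background. Section~\ref{sec:large} sets up the stability conditions $\sigma_{tH}$. We prove Theorem~\ref{thm:intro-disc} in Section~\ref{sec:disc} and apply it to the global dimension in Section~\ref{sec:gldim}.

\section{Preliminaries}\label{sec:pre}
We work over $\C$. Functors are derived, and $E|_Y$ means $E\otimes\OO_Y$, or the corresponding object on $Y$.

\subsection{Bridgeland stability conditions}
Stability conditions satisfy the support property with respect to some lattice of finite rank. We write $\phi^\pm(E)$ for the extreme phases of the Harder--Narasimhan (HN) factors $A_k$ of $E$, and $m(E)=\sum|Z(A_k)|$ for the mass. The mass is subadditive in distinguished triangles \cite{Ikeda}. The distance between two slicings is
\[
 d(\sigma,\sigma')=\sup_{E\neq0}|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|.
\]
By taking orthogonals, the inequality $\phi^+_{\sigma'}\le\phi^+_\sigma+c$ holds on all objects if and only if $\phi^-_{\sigma'}\le\phi^-_\sigma+c$ does. We use two standard results.

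\emph{Deformation} \cite[Theorem~7.1]{Bridgeland}. Let $\eps<1/8$, and let $Z'$ factor through the lattice of $\sigma$. If $|Z'(E)-Z(E)|<\sin(\pi\eps)|Z(E)|$ for all semistable $E$, then $Z'$ is the central charge of a stability condition within distance $\eps$ of $\sigma$.

\emph{Restriction} \cite[Corollary~2.2.2]{Pol}. Let $\iota\colon Y\to X$ be a closed embedding of smooth projective varieties. If $\phi^-(E|_Y)\ge\phi^-(E)$ for all $E\in\Db(X)$, then $\sigma$ restricts to a stability condition on $Y$ with central charge $Z\circ\iota_*$ and $\phi^\pm(G)=\phi^\pm(\iota_*G)$. For a divisor $Y$, the hypothesis holds if $\phi^-(E(-Y))\ge\phi^-(E)-1$ for all $E$.

The next lemma is the borderline case of \cite[Lemma~6.4]{Bridgeland}.

\begin{lemma}\label{lem:rigid}
If $\sigma$ and $\sigma'$ have the same central charge and $d(\sigma,\sigma')\le1$, then $\sigma=\sigma'$.
\end{lemma}
\begin{proof}
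Let $E$ be $\sigma$-semistable of phase $\phi$. Let $A\to E$ be its first $\sigma'$-HN factor, of phase $\psi$, with cone $B$. Suppose that $\psi>\phi$. Since $\phi^+_{\sigma'}(B)<\psi$, we have $\phi^+_\sigma(B[-1])<\psi$, and hence $\phi_\sigma^+(A)<\psi$. Also $\phi_\sigma^-(A)\ge\psi-1$. A sum of vectors with phases in $[\psi-1,\psi)$ cannot have phase $\psi$, a contradiction. So $\phi^+_{\sigma'}\le\phi^+_\sigma$, and we conclude by symmetry.
\end{proof}

\subsection{The global dimension function}
When the canonical bundle moves phases only slightly, the global dimension can be computed from central charges.

\begin{lemma}\label{lem:arg}
Let $\dim X=n$, and suppose that $|\phi^\pm(E\otimes K_X)-\phi^\pm(E)|\le1/8$ for all $E\neq0$. Then
\[
 \gldim(\sigma)=n+\frac1\pi\sup_{Q\ \mathrm{semistable}}\arg\frac{Z(Q\otimes K_X)}{Z(Q)},
\]
where $\arg$ is the principal value.
\end{lemma}
\begin{proof}
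By Serre duality, $\gldim(\sigma)-n$ is the supremum of $\phi^+(E\otimes K_X)-\phi(E)$ over semistable $E$; compare \cite[Section~3.3]{WZ}. This gives the inequality $\ge$.

Conversely, let $E$ be semistable, and let $A$ be the first HN factor of $E\otimes K_X$, of phase $\psi$. Consider the triangle $N\to A\otimes K_X^{-1}\to Q$ in which $Q$ is the last HN factor. Since $\Hom(A\otimes K_X^{-1},E)\ne0$, we have $\phi(Q)\le\phi(E)$. The objects $N\otimes K_X$, $A$ and $Q\otimes K_X$ have phases in $[\psi-\frac14,\psi+\frac14]$. Hence $Q\otimes K_X$ is a quotient of $A$ in the heart $\cP((\psi-\frac12,\psi+\frac12])$, and its phases are at least $\psi$. Therefore
\[
 \psi-\phi(E)\le\psi-\phi(Q)\le\frac1\pi\arg\frac{Z(Q\otimes K_X)}{Z(Q)}.\qedhere
\]
\end{proof}

\subsection{The \texorpdfstring{$J$}{J}-threshold}
The number $\kappa(D,H)$ is finite, since $cH-D$ is ample for large $c$. Clearly $\kappa(D+\eps H,H)\le\kappa(D,H)+n\eps$ for $\eps\geq0$. The pair $(H,D)$ is \emph{$J$-slope semistable} if $\kappa(D,H)=\kappa_X(D,H)$.

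\begin{theorem}[{\cite[Theorem~1.11]{Chen}}]\label{thm:chen}
Let $H$ and $D$ be ample, and let $\delta\in c_1(D)$ be a K\"ahler form. For every $c>\kappa(D,H)$, there is a K\"ahler form $\omega\in c_1(H)$ with $\tr_\omega\delta\le c$.
\end{theorem}

Indeed, Chen solves $\tr_\omega\delta+f\,\delta^n/\omega^n=c$, for the appropriate constant $f\geq0$, provided that there is $\eps>0$ with $\kappa_V(D,H)\le c-(n-\dim V)\eps$ for all $V$. Conversely, $\tr_\omega\delta\le c$ implies $\kappa(D,H)\le c$ by integration over subvarieties. Thus
\begin{equation}\label{eq:minimax}
 \kappa(D,H)=\inf_{\omega\in c_1(H)}\max_X\tr_\omega\delta .
\end{equation}

\section{Stability conditions at large volume}\label{sec:large}
We need a form of Li's construction that is exactly compatible with restriction and duality, together with estimates that are uniform in $t$. The ingredients come from \cite{Li2025,Li2026}; see \cite{LLLMPSZ} for the independence of the resulting component from the embedding, and \cite{Cheng} for the use of products of projective spaces. In this section, varieties are smooth, projective and equidimensional, but may be disconnected.

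\subsection{A Lefschetz lemma}
The following lemma bounds phases in terms of one divisor and local cohomology.

\begin{lemma}\label{lem:lefschetz}
Let $Y$ carry a stability condition. Let $f\colon Y\to\PP^r$ be a morphism, and let $Y_0$ be a divisor that is the preimage of a hyperplane. Suppose that $\cG\in\Db(Y)$ and $\psi\in\R$ satisfy:
\begin{enumerate}
\item $\phi^+(\cG(-kY_0)|_{Y_0})\le\psi$ for all $k\ge0$;
\item for each closed point $y\in\PP^r$, the local cohomology complex $\Gamma_{f^{-1}(y)}\cG$ is a homotopy colimit of a sequence of objects of $\Db(Y)$ with $\phi^+\le\psi$.
\end{enumerate}
Then $\phi^+(\cG)\le\psi$.
\end{lemma}
\begin{proof}
Let $A$ be semistable of phase greater than $\psi$, and put $W=f_*\mathcal{H}om(A,\cG)$. As $A$ is compact, (2) gives $H^j_y(W)=0$ for all $j\le0$ and all $y$. By local duality, the Grothendieck dual $\DD W$ has cohomology sheaves only in negative degrees. Serre duality and Serre vanishing now give, for $k\gg0$,
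\[
 \Hom(A,\cG(-kY_0))^*=H^0(\PP^r,(\DD W)(k))=0.
\]
By (1), the map $\Hom(A,\cG(-(k+1)Y_0))\to\Hom(A,\cG(-kY_0))$ is surjective for every $k\ge0$. Hence $\Hom(A,\cG)=0$.
\end{proof}

We verify (2) in two situations. For a point $x$, the complex $\Gamma_x\cG$ is a colimit of iterated extensions of $\cG|_x[-\dim Y]$. For an effective divisor $T$, the complex $\Gamma_T\cG$ is a colimit of iterated extensions of the objects $\cG(lT)|_T[-1]$ with $l\ge1$.

\subsection{Regular stability conditions}
\begin{definition}
Let $L$ be a very ample line bundle on $X$. A stability condition is \emph{$L$-regular} if all skyscraper sheaves are semistable of phase $1$, and
\[
 \phi^+(E)\le\phi^+(E\otimes L)\le\phi^+(E)+1\qquad\text{for all }E\ne0.
\]
\end{definition}
The first inequality is the Bayer property of \cite{Li2025}. It gives $\phi^+(E|_Y)\le\phi^+(E)+1$ for $Y\in|L|$. If $\dim X=n$, then $\OO_x$ is a direct summand of the Koszul complex of $n$ suitable sections of $L$, so
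\begin{equation}\label{eq:point}
 \phi^+(E|_x[-n])\le\phi^+(E).
\end{equation}

\begin{proposition}\label{prop:unique}
Two $L$-regular stability conditions with the same central charge are equal.
\end{proposition}
\begin{proof}
We use induction on $\dim X$, the case of dimension zero being clear. Both conditions $\sigma,\sigma'$ restrict to $L|_{Y_0}$-regular conditions on a smooth $Y_0\in|L|$, and the restrictions agree by induction. Hence, for $k\geq0$,
\[
 \phi^+_{\sigma'}(E(-kY_0)|_{Y_0})=\phi^+_{\sigma}(E(-kY_0)|_{Y_0})\le\phi^+_\sigma(E)+1.
\]
The two conditions also agree on sums of shifted skyscraper sheaves. By \eqref{eq:point} and Lemma~\ref{lem:lefschetz}, applied to the embedding given by $L$, we get $\phi^+_{\sigma'}(E)\le\phi^+_\sigma(E)+1$. By symmetry $d(\sigma,\sigma')\le1$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

In particular, an $L$-regular condition whose central charge factors through the Chern character is fixed by numerically trivial line bundles. It is also fixed by automorphisms that preserve $L$ and the central charge.

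\subsection{The canonical family}
Write $\DD E=\mathcal{H}om(E,K_X[\dim X])$.

\begin{proposition}\label{prop:family}
Let $H$ be an ample $\QQ$-divisor on $X$. For $t\gg0$ there is a stability condition $\sigma_{tH}$ with central charge $Z_{tH}$ which, for each very ample $L$, is $L$-regular once $t$ is large enough. Given a divisor $D$ and $\eps>0$, there are constants $c,C>0$ such that the following hold for $t\gg0$, uniformly in $E$.
\begin{enumerate}
\item If $D$ is globally generated, then $\phi^+(E(-D))\le\phi^+(E)$.
\item If $|j|\le ct$, then $|\phi^\pm(E(jD))-\phi^\pm(E)|\le\eps$.
\item We have $d(\sigma_{tH},\sigma_{t(H-sD)})\le\eps$ for any fixed rational $s$ with $|s|\le c$, and $d(\sigma_{tH},\sigma_{t'H})\le\eps$ for $|t-t'|\le1$.
\item If $E$ is semistable, then $|Z_{tH}(D^kE)|\le Ct^{-k}|Z_{tH}(E)|$ for all $k\geq1$.
\item For any fixed smooth closed $Y\subset X$, the condition $\sigma_{tH}$ restricts to $\sigma_{tH|_Y}$.
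\item We have $\phi^\pm(\DD E)=2-\phi^\mp(E)$.
\item If $X$ is a projective space, then all line bundles are semistable.
\end{enumerate}
\end{proposition}
By Proposition~\ref{prop:unique}, the family is unique for $t\gg0$.

\begin{proof}
\emph{Step 1: powers of an elliptic curve.} Let $A$ be the $N$-th power of an elliptic curve, with fibre classes $H_1,\dots,H_N$, and put $H_S=\prod_{l\in S}H_l$. We consider stability conditions on $A$ for the lattice given by the numbers $\int H_S\ch$. Put $Z^a=-\int e^{-\ii a\sum H_l}\ch$. The following facts are \cite[Lemma~2.3, Theorems~5.1 and~5.2, Lemma~5.3]{Li2026}, which build on \cite{Liu,FLZ}.
\begin{itemize}
\item[(a)] Skyscraper sheaves are stable of one phase. This phase and the central charge determine the stability condition.
\item[(b)] Tensoring by the ideal sheaf of a fibre of a projection to a factor does not increase $\phi^+$.
\item[(c)] For each integer $k\ge1$, there is a stability condition $\sigma^{k^2}$ with central charge $Z^{k^2}$ and skyscraper sheaves of phase $1$. An object $F$ is $\sigma^{k^2}$-semistable if and only if $[k]_*F$ is $\sigma^1$-semistable.
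\end{itemize}
We have $Z^1(H_S\,[k]_*F)=k^{2|S|}Z^{k^2}(H_SF)$. So for $a=k^2$, the support property of $\sigma^1$ gives
\begin{equation}\label{eq:support}
 a^{|S|}\,|Z^a(H_SF)|\le C\,|Z^a(F)|\qquad\text{for all $\sigma^a$-semistable }F,
\end{equation}
with $C$ independent of $k$.

Call $\gamma=1+\sum_{S\ne\emptyset}\gamma_SH_S$ \emph{$c$-small} if $|\gamma_S|\le ca^{|S|}$ for all $S\neq\emptyset$. By \eqref{eq:support} and the deformation theorem, for each small $\eps$ there is $c>0$, independent of $a$, with the following property. For every $c$-small $\gamma$, the function $Z^a(\gamma\,\cdot)$ is the central charge of a stability condition $\sigma^{a,\gamma}$ within distance $\eps/2$ of $\sigma^a$. Skyscraper sheaves still have phase $1$. Applying \eqref{eq:support} to $\sigma^a$-HN factors, whose phases lie in a small interval, shows that \eqref{eq:support} holds for $\sigma^{a,\gamma}$ with a larger constant. The ratio of consecutive squares tends to $1$, so after shrinking $c$, all this extends to every large real $a$.

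\emph{Step 2: products of projective spaces.} Choose globally generated line bundles $L_1,\dots,L_r$ on $X$, with $L_1$ very ample and $\sum L_j\equiv mH$ for some $m>0$. Any finite set of globally generated line bundles is part of such a list. We obtain an embedding $X\subset\mathbf P=\prod\PP^{N_j}$, with hyperplane classes $h_j$.

Let $N=\sum N_j$, and let $\varpi\colon A\to\mathbf P$ be the quotient by $\mathfrak W=\prod(\Z/2)^{N_j}\rtimes\mathfrak S_{N_j}$. Then $\varpi^*h_j$ is twice the sum of the $H_l$ in the $j$-th block. For $\xi=\sum\xi_jh_j$ with $\xi_j\in\C$, take
\[
 a=2t/m,\qquad \gamma=\varpi^*\bigl(e^{\xi}\td(\mathbf P)\bigr).
\]
If $t$ is large and the numbers $|\xi_j|/t$ are small, then $\gamma$ is $c$-small. The condition $\sigma^{a,\gamma}$ is $\mathfrak W$-invariant by (a).

The functor $\varpi^*\varpi_*$ is filtered by functors $w^*(-)\otimes\OO(-R)$, where $w\in\mathfrak W$ and $R$ is an effective sum of fibres. For one block this is shown in \cite[Sections~4 and~6]{Li2026}, and the general case follows by taking exterior products. By (b), this functor does not increase $\phi^+$. Hence \cite[Proposition~3.4]{Li2026} gives a stability condition $\tau_\xi$ on $\mathbf P$ whose phases are computed after applying $\varpi^*$. We divide its central charge by $\deg\varpi$. Skyscraper sheaves are semistable of phase $1$, and tensoring by $\OO(-h_j)$ does not increase $\phi^+$. By (a), tensoring by a line bundle translates $\xi$.

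\emph{Step 3: restriction to $X$.} We follow \cite[Theorem~6.5]{Li2026}. Choose a resolution $0\to F_{N+1}\to\dots\to F_1\to\OO_{\mathbf P}\to\OO_X\to0$ in which $F_1,\dots,F_N$ are sums of line bundles and $F_{N+1}$ is locally free. Let $E$ be semistable of phase $\phi\in(1,2]$. For $1\le k\le N$ and $t\gg0$, we have $\phi^-(E\otimes F_k[k])\ge\phi$, because a fixed line bundle moves phases by at most $\eps$.

Testing against skyscraper sheaves gives $\cP((1,\infty))\subset\mathrm D^{\le-1}$ and $\cP((-\infty,1))\subset\mathrm D^{\ge1-N}$. The second inclusion implies $\mathrm D^{\le-N}\subset\cP([1,\infty))$. So $\phi^-(E\otimes F_{N+1}[N+1])\ge\phi$ as well. Thus $\tau_\xi$ restricts to an $L_1$-regular stability condition on $X$. By Grothendieck--Riemann--Roch, its central charge is $Z_{tH}(e^\xi\,\cdot)$. Let $\sigma_{tH}$ be the restriction of $\tau_0$.

\emph{Step 4: the properties.} Two lists give the same $\sigma_{tH}$ for $t\gg0$: compare each with a list containing both of their first members, and use Proposition~\ref{prop:unique}. In particular, $\sigma_{tH}$ is $L$-regular for any given very ample $L$ and $t\gg0$.

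Choose a list whose span contains $D$, and which includes $D$ if $D$ is globally generated. Then (1), (2) and (4) follow from the construction. For (3), take $\xi$ to be $\ii tsD$ or $\ii(t-t')H$, and apply Proposition~\ref{prop:unique}. For (5), restrict the list to $Y$.

Serre duality gives $Z_{tH}(\DD E)=\overline{Z_{tH}(E)}$. So the categories $\DD\cP(2-\phi)$ define an $L_1$-regular stability condition with central charge $Z_{tH}$, which proves (6). Finally, the Fourier--Mukai transform of $A$ and tensor products by sums of fibres act on the lattice. By (a), the line bundles $\varpi^*\OO(k)$ are therefore stable, which proves (7).
\end{proof}

\section{The quadratic inequality}\label{sec:disc}
Fix a smooth projective variety $X$ of dimension $n\geq1$ and an ample $\QQ$-divisor $H$. For a $\QQ$-divisor $D$, let $\Lambda_t(D)\subset\C$ be the closed convex hull of the numbers $\lambda_D(E)$, where $E$ is $\sigma_{tH}$-semistable. These sets are uniformly bounded, by Proposition~\ref{prop:family}(4). The goal of this section is the following result.

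\begin{theorem}\label{thm:disc}
If $D$ is nef, then $\Lambda_t(D)$ converges to $\Delta_{\kappa(D,H)}$ in the Hausdorff distance as $t\to\infty$.
\end{theorem}

\subsection{Semistable objects in degenerations}\label{sec:degeneration}
Let $D$ be very ample, and let $D_1,\dots,D_M\in|D|$ be smooth. Let $B$ be a smooth projective curve with distinct points $z_1,\dots,z_M$. Let $\cX$ be the blow-up of $X\times B$ along the disjoint union of the $D_i\times\{z_i\}$. Denote the projections by $p\colon\cX\to X$ and $q\colon\cX\to B$, the class of a fibre of $q$ by $F$, and the exceptional divisor by $T=\sum T_i$. We consider classes
\[
 \Omega=p^*H+bF-sT,\qquad b,s\in\QQ_{>0}.
\]

The fibre over $z_i$ is $X_i\cup T_i$, with $X_i\cong X$. The $\PP^1$-bundle $T_i\to D_i$ has two disjoint sections: $D_i^0=X_i\cap T_i$, and the intersection $D_i^\infty$ with the strict transform of $D_i\times B$. Their normal bundles in $T_i$ are $\OO(-D)$ and $\OO(D)$, respectively. Moreover,
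\[
 \OO(T)|_{X_i}=\OO(D),\qquad \OO(T)|_{T_i}=\OO(-D_i^0),\qquad
 \Omega|_{X_i}=H-sD,\qquad \Omega|_{D_i^\infty}=H|_{D_i}.
\]
Let $c$ be the constant of Proposition~\ref{prop:family} for $X,H,D$ and $\eps=1/4$. It does not depend on $\cX$.

\begin{lemma}\label{lem:window}
Assume that $\Omega$ is ample and $s\le c$. For $t\gg0$, the following holds. If $E$ is $\sigma_{tH}$-semistable of phase $\phi$ and $|j|+2\le ct$, then the $\sigma_{t\Omega}$-phases of $p^*E(jT)$ lie in $[\phi-1,\phi]$.
\end{lemma}
\begin{proof}
We show that $\cG=p^*E(jT)\otimes q^*\cM$ satisfies $\phi^+(\cG)\le\phi$ whenever $|j|+1\le ct$ and $\cM$ is a line bundle on $B$. This also gives the lower bound. Indeed,
\[
 \DD\bigl(p^*E(jT)\bigr)=p^*(\DD E)\bigl((1-j)T\bigr)\otimes q^*K_B[1]
\]
then has $\phi^+\le3-\phi$, and Proposition~\ref{prop:family}(6) applies. We use Proposition~\ref{prop:family}(5) freely for $X_i$, $T_i$ and the two sections.

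\emph{Step 1: smooth fibres.} All fibres of $q$ are numerically equivalent, and numerically trivial line bundles fix $\sigma_{t\Omega}$. By Proposition~\ref{prop:family}(2), there is therefore one bound on $t$ beyond which $\sigma_{t\Omega}$ restricts to every smooth fibre. A very ample multiple of $\Omega$ restricts to the same multiple of $H$ on each of them. By Proposition~\ref{prop:unique}, each restriction is $\sigma_{tH}$. So the restriction of $\cG$ to any smooth fibre is semistable of phase $\phi$.

\emph{Step 2: the component $T_i$.} We claim that $\cG_i=\cG|_{T_i}$ has $\phi^+\le\phi+1$. Let $f$ be the morphism from $T_i$ onto the projective cone over $D_i$. It contracts $D_i^0$ to the vertex and is injective elsewhere, and $D_i^\infty$ is the preimage of a hyperplane. We check the hypotheses of Lemma~\ref{lem:lefschetz}.

For $k\ge0$, we have
\[
 \cG_i(-kD_i^\infty)|_{D_i^\infty}=E(-kD)|_{D_i},
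\]
and the polarization on $D_i^\infty$ is $H$. This object has $\phi^+\le\phi+1$ by Proposition~\ref{prop:family}(1).

For a point $x\notin D_i^0$, the object $\cG_i|_x[-n]$ has the same phases as $E|_{p(x)}[-n]$. They are at most $\phi$, by \eqref{eq:point}.

At the vertex, we must consider
\[
 \cG_i(lD_i^0)|_{D_i^0}[-1]=E((j-l)D)|_{D_i}[-1],\qquad l\ge1.
\]
For the polarization $H$, its phases are at most $\phi^+(E(jD))\le\phi+\frac14$, by Proposition~\ref{prop:family}(1) and (2). The polarization on $D_i^0$ is $H-sD$, which changes this bound by at most $\frac14$. The claim follows.

\emph{Step 3: singular fibres.} The restriction of $\cG$ to $X_i\cup T_i$ is an extension of $\cG_i$ by $\cG(-T_i)|_{X_i}=E((j-1)D)$. The latter has $\phi^+\le\phi+\frac12$ for the polarization $H-sD$. Thus the restriction of $\cG$ to every fibre of $q$ has $\phi^+\le\phi+1$.

\emph{Step 4: the total space.} Apply Lemma~\ref{lem:lefschetz} to the composition of $q$ with a finite map $B\to\PP^1$, taking for $Y_0$ a disjoint union of smooth fibres of $q$. The normal bundle of every fibre of $q$ is trivial. Hence Step~1 gives hypothesis (1), and Step~3 gives hypothesis (2), both with $\psi=\phi$.
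\end{proof}

\begin{proposition}\label{prop:key}
For every $\rho\in\R$, there are $s_0,C_1>0$ depending only on $X,H,D,\rho$ with the following property. If $\Omega$ is ample and $s\le s_0$, then
\[
 \limsup_{t\to\infty}\ \sup_{\lambda\in\Lambda_t(D)}\ -\im\bigl((\rho+\ii)^2\lambda\bigr)\le\frac{2b}{Ms^2}+C_1s.
\]
\end{proposition}
\begin{proof}
Take $s_0=\min\{1,c/(|\rho|+1)\}$ and $j=\lfloor\rho st\rfloor$. Let $E$ be semistable. For $t\gg0$, Lemma~\ref{lem:window} gives
\begin{equation}\label{eq:halfplane}
 \im\frac{Z_{t\Omega}(p^*E(jT))}{Z_{tH}(E)}\le0.
\end{equation}

We compute this quotient. For $k\ge0$, the pushforward of $\OO(-kT)$ to $X\times B$ is the $k$-th power of the ideal of the centre. Near $z_i$, the quotient by this power is filtered by the sheaves $\OO_{lD_i}$ with $1\le l\le k$. So for $G\in\Db(X)$ and a line bundle $\cM$ on $B$,
\[
 \chi\bigl(p^*G(-kT)\otimes q^*\cM\bigr)=\chi(\cM)\chi(G)-M\sum_{l=1}^k\bigl(\chi(G)-\chi(G(-lD))\bigr).
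\]
Both sides are polynomial in $k$, in $\deg\cM$, and in a twist of $G$ by a multiple of $H$. We may therefore substitute complex values for these. Let $S_\nu$ be the polynomial of degree $\nu+1$ with $S_\nu(k)=\sum_{l=1}^kl^\nu$. Then
\[
 \frac{Z_{t\Omega}(p^*E(jT))}{Z_{tH}(E)}
 =\chi(\OO_B)-\ii tb+M\sum_{\nu=1}^n\frac{(-1)^\nu}{\nu!}\,S_\nu(-j-\ii ts)\,\frac{Z_{tH}(D^\nu E)}{Z_{tH}(E)}.
\]
Here $j+\ii ts=ts(\rho+\ii)+O(1)$. Divide by $t$ and use Proposition~\ref{prop:family}(4). The result is
\[
 -\ii b-\frac{Ms^2}{2}(\rho+\ii)^2\lambda_D(E)+O(Ms^3)+o(1).
\]
The constant in $O(Ms^3)$ depends only on $X,H,D,\rho$, and the term $o(1)$ is uniform in $E$. The assertion now follows from \eqref{eq:halfplane}.
\end{proof}

\subsection{Ample classes from random divisors}
We next make $2b/(Ms^2)$ arbitrarily close to the $J$-threshold. We use $dd^c=\frac{\ii}{2\pi}\partial\bar\partial$.

\begin{proposition}\label{prop:ample}
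Let $D$ be very ample, $\kappa''>\kappa(D,H)$ and $s_0>0$. There are $\cX$ and an ample class $\Omega$ as in Section~\ref{sec:degeneration} with $s<s_0$ and $2b/(Ms^2)<\kappa''$.
\end{proposition}
\begin{proof}
Choose a basis $e_\alpha$ of $H^0(X,\OO(D))$. Give $\OO(D)$ the metric with $\sum|e_\alpha|^2=1$, and let $\nabla$ be its Chern connection and $\delta$ its Chern form. By Theorem~\ref{thm:chen}, there is a K\"ahler form $\omega\in c_1(H)$ with $\tr_\omega\delta\le\kappa'$ for some $\kappa'<\kappa''$. Fix a small rational $\eta>0$. Below, $O(\eta)$ has an absolute implied constant.

\emph{Step 1: choosing the divisors.} For a section $u$ transverse to zero, put
\[
 |\nabla u|^2=\tr_\omega\Bigl(\frac{\ii}{2\pi}\nabla u\wedge\overline{\nabla u}\Bigr),
 \qquad
 r_u=\frac{|u|^2}{|u|^2+|\nabla u|^2}\in C^\infty(X).
\]
Let $u=\sum c_\alpha e_\alpha$, with independent standard complex Gaussian coefficients. At a point $x$, the variables $u(x)$ and $\nabla u(x)$ are independent. The variable $|u(x)|^2$ is exponential of mean $1$, and $|\nabla u(x)|^2$ has mean $\tr_\omega\delta(x)$. To see this, make a unitary change of basis so that only one $e_\alpha$ is nonzero at $x$. Consequently, $r_u(x)\le y$ has probability at most $\kappa'y/(1-y)$ for $0<y<1$. Integrating in $y$ gives
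\begin{equation}\label{eq:crofton}
 \mathbb E\bigl[\max\{s_1-r_u(x),0\}\bigr]\le\frac{\kappa's_1^2}{2(1-s_1)}\qquad(0<s_1<1).
\end{equation}

Choose a compact set $\mathcal K$ of transverse sections of probability at least $1-\eta$. There is $C_0$ such that $-C_0\omega\le dd^c\log r_u\le C_0\omega$ away from $\{u=0\}$, for all $u\in\mathcal K$. At a zero of $u$, the form $dd^cr_u$ is semipositive of trace $1$, so $dd^cr_u\le\omega$ there. We can thus fix a rational $s<\min\{s_0,\eta\}$ such that $3sC_0\le\eta$ and
\[
 dd^cr_u\le(1+\eta)\omega\quad\text{on }\{r_u\le2s\},\qquad\text{for all }u\in\mathcal K.
\]

Put $s_1=(1+\eta)s$. Choose a smooth function $\ell\colon[0,\infty)\to[0,s]$ with $0\le\ell'\le1$, such that $\ell(r)=r$ near $0$ and $\ell(r)=s$ for $r\ge s_1$. Set $h_u=s-\ell(r_u)$, so that $0\le h_u\le\max\{s_1-r_u,0\}$. The function $h_u(x)$ is continuous on $\mathcal K\times X$. Approximate the Gaussian measure conditioned on $\mathcal K$ by an equally weighted finite measure. By \eqref{eq:crofton}, we obtain $u_1,\dots,u_M\in\mathcal K$, with $M$ as large as we like, and a rational number $b$ with
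\begin{equation}\label{eq:b}
 \max_X\sum_ih_{u_i}+2s\ \le\ b\ \le\ (1+O(\eta))\,\kappa'\,\frac{Ms^2}{2}.
\end{equation}
Let $D_i=\{u_i=0\}$.

\emph{Step 2: a potential for one divisor.} Put $\psi(r)=\int_0^r\ell(x)\,dx/x$. For $u\in\mathcal K$, define a smooth function on $X\times\R$ by
\[
 \Phi_u(x,y)=\psi\bigl(r_u(x)e^{-y}\bigr)-\psi\bigl(r_u(x)\bigr)+sy.
\]
Since $\psi(r)-s\log(1+r)$ is bounded, we have
\begin{equation}\label{eq:Phi}
 \Phi_u=s\log(r_u+e^y)+O(1),\qquad \Phi_u(x,0)=0,\qquad \partial_y\Phi_u(x,0)=h_u(x).
\end{equation}
For any real function $v$,
\[
 dd^c\psi(e^v)=\ell(e^v)\,dd^cv+\ell'(e^v)\,e^v\tfrac{\ii}{2\pi}\partial v\wedge\bar\partial v.
\]
For $v=\log r_u$, we have $e^v\frac{\ii}{2\pi}\partial v\wedge\bar\partial v=dd^cr_u-r_u\,dd^c\log r_u$. It follows that $dd^c\psi(r_u)\le(1+2\eta)\omega$. Now let $g$ be a smooth function on an open subset of a curve, with $dd^cg\le0$. Taking $v=\log r_u-g$ gives $dd^c\psi(r_ue^{-g})\ge-sC_0\omega$. Therefore
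\begin{equation}\label{eq:one}
 dd^c\,\Phi_u(x,g(\zeta))\ge-(1+3\eta)\omega+s\,dd^cg.
\end{equation}

\emph{Step 3: adding the potentials.} Choose distinct points $\zeta_i\in\C\subset\PP^1$, with disjoint discs $U_i$ around them. Put
\[
 g_i=\log\frac{|\zeta-\zeta_i|^2}{1+|\zeta|^2}.
\]
Away from $\zeta_i$, we have $dd^cg_i=-\theta$, where $\theta$ is the Fubini--Study form of mass $1$. For a large integer $e$, put $\eps=1/e$ and $\Phi_i=\Phi_{u_i}(x,\eps g_i(\zeta))$.

Outside $X\times U_i$, use the Taylor expansion in \eqref{eq:Phi}. The component of $dd^c\Phi_i$ along $X$ and its mixed components are $O(\eps)$. Its component along $\PP^1$ is $-\eps h_{u_i}\theta+O(\eps^2)$. By the Cauchy--Schwarz inequality,
\[
 dd^c\Phi_i\ge-O(\eps^{1/2})\,\omega-\eps\bigl(h_{u_i}+O(\eps^{1/2})\bigr)\theta
\]
there. On $X\times(U_i\setminus\{\zeta_i\})$, we use \eqref{eq:one} instead. Each point lies in at most one $U_i$, and $M$ is already fixed. So for large $e$, \eqref{eq:b} gives
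\begin{equation}\label{eq:positive}
 (1+4\eta)\omega+b\,\eps\theta+dd^c\sum_i\Phi_i\ge0
\end{equation}
away from the fibres over the $\zeta_i$.

\emph{Step 4: the base curve.} Let $B\to\PP^1$ be the cyclic cover $w^e=\prod(\zeta-\zeta_i)$, with $B$ smooth and projective. It is totally ramified over each $\zeta_i$; let $z_i$ be the preimage. The pullback of $\eps\theta$ has mass $1$. Near $z_i$, we have $\eps g_i=\log|\tau|^2+O(1)$ for a local parameter $\tau$. By \eqref{eq:Phi},
\[
 \Phi_i=s\log(|u_i|^2+|\tau|^2)+O(1)
\]
near the fibre over $z_i$.

Let $s_T$ be the canonical section of $\OO(T)$ on the blow-up $\cX$, and choose a smooth metric on $\OO(T)$. The function $\sum\Phi_i-s\log\|s_T\|^2$ is then bounded. Bounded plurisubharmonic functions extend across divisors. So \eqref{eq:positive} shows that
\[
 (1+4\eta)p^*H+bF-sT
\]
contains a closed positive current with bounded local potentials. This class is therefore nef.

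Finally, $p^*H+F-s'T$ is ample for small $s'>0$. Add a sufficiently small rational multiple of it, and divide by the coefficient of $p^*H$. We obtain an ample class whose coefficients satisfy $s<s_0$ and $2b/(Ms^2)\le(1+O(\eta))\kappa'$. For small $\eta$, this is less than $\kappa''$.
\end{proof}

\subsection{Structure sheaves of subvarieties}
For the opposite inclusion, we need semistable objects close to the boundary of the disc. The sheaf $\OO_V$ need not be semistable, but almost all of its mass lies near a single phase.

\begin{lemma}\label{lem:mass}
Consider $\sigma_{th}$ on $\PP^N$, where $h$ is the hyperplane class. Let $V\subset\PP^N$ be a subvariety, and let $j=j(t)$ be integers with $j/t\to\rho\in\R$. Then
\[
 m(\OO_V(j))=(1+o(1))\,|Z_{th}(\OO_V(j))|.
\]
\end{lemma}
\begin{proof}
We use induction on $d=\dim V$, the case $d=0$ being clear. For any closed subscheme $Y$ of dimension $d$,
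\begin{equation}\label{eq:leading}
 |Z_{th}(\OO_Y(j))|=\frac{\deg Y}{d!}\,|\rho-\ii|^d\,t^d+o(t^d).
\end{equation}
Every coherent sheaf is filtered by twists of structure sheaves of subvarieties. By induction, a fixed sheaf $G$ of dimension less than $d$ thus has $m(G(j))=O(t^{d-1})$.

Choose a complete intersection $Y\supset V$ of dimension $d$ that is reduced at the generic point of $V$. Choose coordinates such that $Y$ misses $\{x_0=\dots=x_d=0\}$. Scaling $x_0,\dots,x_d$ in the equations of $Y$ gives a flat degeneration over $\mathbb A^1$ to a complete intersection $Y_0$, defined by forms in $x_{d+1},\dots,x_N$. The sheaf $\OO_{Y_0}$ is filtered by line bundles on a linear subspace $\PP^d$. By Proposition~\ref{prop:family}(2), (5) and (7), the phases of $\OO_{Y_0}(j)$ lie in an interval of length $o(1)$.

We claim that the same is true for $\OO_Y(j)$. By Proposition~\ref{prop:family}(3), we may assume that $t$ is rational. The hearts $\cP((\vartheta,\vartheta+1])$ with $\tan\pi\vartheta\in\QQ$ are then noetherian \cite[Proposition~5.0.1]{AP}. If the special member of a family over a smooth curve lies in a noetherian heart, then so does a dense set of members \cite[Propositions~3.3.2 and~3.5.3]{AP}. The members over $\mathbb A^1\setminus\{0\}$ are projectively equivalent to $\OO_Y(j)$, and $\sigma_{th}$ is invariant under projective transformations. So each of these hearts that contains $\OO_{Y_0}(j)$ also contains $\OO_Y(j)$. Choosing two such hearts whose intervals overlap only slightly proves the claim. Hence $m(\OO_Y(j))=(1+o(1))|Z_{th}(\OO_Y(j))|$.

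Let $Y'$ be the union of the other primary components of $Y$. The map $\OO_Y\to\OO_V\oplus\OO_{Y'}$ is injective, and its cokernel has dimension less than $d$. Therefore
\[
 m(\OO_V(j))+|Z_{th}(\OO_{Y'}(j))|\le m(\OO_Y(j))+O(t^{d-1}).
\]
The lemma follows from \eqref{eq:leading} and $\deg Y=\deg V+\deg Y'$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $D$ be any $\QQ$-divisor, $V\subset X$ a positive-dimensional subvariety, and $\rho\in\R$. The distance from $\kappa_V(D,H)/(\rho-\ii)$ to $\Lambda_t(D)$ tends to zero.
\end{proposition}
\begin{proof}
Embed $X$ by a very ample multiple $kH$. Put $G=\OO_V(jkH)$, where $jk/t\to\rho$. Comparing leading terms gives
\[
 t\,\frac{Z_{tH}(DG)}{Z_{tH}(G)}\longrightarrow\frac{\kappa_V(D,H)}{\rho-\ii}.
\]
Let $A_l$ be the HN factors of $G$, and put $c_l=Z_{tH}(A_l)/Z_{tH}(G)$. The left side equals $\sum c_l\lambda_D(A_l)$. We have $\sum c_l=1$. By Lemma~\ref{lem:mass} and Proposition~\ref{prop:family}(5), also $\sum|c_l|=1+o(1)$. The identity $\bigl|c_l-|c_l|\bigr|^2=2|c_l|(|c_l|-\re c_l)$ and the Cauchy--Schwarz inequality give $\sum\bigl|c_l-|c_l|\bigr|=o(1)$. The numbers $\lambda_D(A_l)$ are uniformly bounded, so the left side is within $o(1)$ of a convex combination of them.
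\end{proof}

\subsection{Proof of the inequality}
We can now combine the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Put $\kappa=\kappa(D,H)$. Let $\lambda=\alpha+\ii\beta$ be a limit of points of $\Lambda_{t_k}(D)$, with $t_k\to\infty$. First suppose that $D$ is very ample. Propositions~\ref{prop:key} and~\ref{prop:ample} give $-\im((\rho+\ii)^2\lambda)\le\kappa$ for every $\rho$, that is,
\[
 \beta\rho^2+2\alpha\rho+(\kappa-\beta)\ge0\qquad\text{for all }\rho\in\R.
\]
Hence $\alpha^2\le\beta(\kappa-\beta)$, which means that $\lambda\in\Delta_\kappa$. By scaling, this holds for all ample $\QQ$-divisors. If $D$ is nef, apply it to $D+\eps H$ and let $\eps\to0$. This is allowed because $\lambda_{D+\eps H}=\lambda_D+\eps\lambda_H$, the function $\lambda_H$ is uniformly bounded, and $\kappa(D+\eps H,H)\le\kappa+n\eps$.

Conversely, the points $\kappa_V/(\rho-\ii)$, for $\rho\in\R$, are dense in the boundary of $\Delta_{\kappa_V}$. The union of the discs $\Delta_{\kappa_V}$ is dense in $\Delta_\kappa$. By Proposition~\ref{prop:lower} and convexity, every point of $\Delta_\kappa$ is at distance $o(1)$ from $\Lambda_t(D)$.
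\end{proof}

Multiplying by $|Z_{tH}(E)|^2$ gives \eqref{eq:BG}. If $0\le\kappa'<\kappa$ and $\eps$ is small, the closed convex set $\{|\lambda|^2\le\kappa'\im\lambda+\eps\}$ does not contain $\ii\kappa$. This proves the optimality statement in Theorem~\ref{thm:intro-disc}.

\section{The global dimension of minimal models}\label{sec:gldim}
We return to the global dimension function.

\begin{theorem}\label{thm:gldim}
Let $X$ be a smooth projective variety of dimension $n$ with $K_X$ nef, and let $H$ be an ample $\QQ$-divisor. Then
\[
 \Gamma(H)=\lim_{t\to\infty}\pi t\,\bigl(\gldim(\sigma_{tH})-n\bigr)=\kappa(K_X,H).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:family}(2), Lemma~\ref{lem:arg} applies for $t\gg0$. By Proposition~\ref{prop:family}(4),
\[
 \frac{Z_{tH}(Q\otimes K_X)}{Z_{tH}(Q)}=1+\frac{\lambda_{K_X}(Q)}{t}+O(t^{-2}),
\]
uniformly over semistable objects $Q$. Therefore
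\begin{equation}\label{eq:excess}
 \pi t\,\bigl(\gldim(\sigma_{tH})-n\bigr)=\max_{\lambda\in\Lambda_t(K_X)}\im\lambda+O(t^{-1}).
\end{equation}
By Theorem~\ref{thm:disc}, the right side tends to $\kappa(K_X,H)$.
\end{proof}

\begin{corollary}\label{cor:main}
Assume that $K_X$ is nef.
\begin{enumerate}
\item We have $\Gamma(H)\ge nK_X\cdot H^{n-1}/H^n$, with equality if and only if $(H,K_X)$ is $J$-slope semistable.
\item We have $\inf_H\Gamma(H)^nH^n=n^nK_X^n$. If $K_X$ is big, the infimum is attained at $H$ if and only if $H$ is numerically proportional to $K_X$.
\item If $K_X$ is ample and $\delta\in c_1(K_X)$ is any K\"ahler form, then $\Gamma(H)=\inf_{\omega\in c_1(H)}\max_X\tr_\omega\delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statements (1) and (3) follow from Theorem~\ref{thm:gldim}, the definition of $\kappa$, and \eqref{eq:minimax}. For (2), statement (1) and the Khovanskii--Teissier inequality give
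\[
 \Gamma(H)\ge n\,\frac{K_X\cdot H^{n-1}}{H^n}\ge n\Bigl(\frac{K_X^n}{H^n}\Bigr)^{1/n}.
\]
If $H=K_X+\eps H'$ with $H'$ ample, then $\kappa_V(K_X,H)\le\dim V$ for all $V$, so $\Gamma(H)\le n$. Letting $\eps\to0$ gives the value of the infimum. If $K_X$ is big, equality in the Khovanskii--Teissier inequality forces proportionality \cite[Theorem~D]{BFJ}. Conversely, $H\equiv cK_X$ gives $\Gamma(H)=n/c$.
\end{proof}

Thus the renormalized infimum on a minimal model of general type is attained exactly when $K_X$ is ample, and the minimizing ray is that of the K\"ahler--Einstein metric. In the equality case of (1), the class $c_1(H)$ contains a K\"ahler metric of constant scalar curvature, by \cite[Theorem~1.2]{Song}.

\begin{example}
Let $X$ be a surface with $K_X$ nef. By Kleiman's criterion,
\[
 \Gamma(H)=\max\Bigl\{\frac{2K_X\cdot H}{H^2},\ \inf\{c\mid cH-K_X\text{ is nef}\}\Bigr\}.
\]
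Suppose that $X$ contains a curve $C$ with $C^2<0$ and $K_X\cdot C>0$. Let $H$ approach a big and nef class orthogonal to $C$. The first term stays bounded, while the second tends to infinity. So $\Gamma(H)$ cannot be expressed through the two top intersection numbers alone.
\end{example}

\begin{remark}
The Todd normalization does not affect these results. By Proposition~\ref{prop:unique}, Li's original stability conditions with $b=0$, which are those used in \cite{WZ}, also arise in the proof of Proposition~\ref{prop:family}: remove the Todd class of the first projective space from $\gamma$. They are therefore at distance $o(1)$ from $\sigma_{tH}$, for the corresponding value of $t$. The HN factors of a semistable object for one family, taken in the other, have phases in an interval of length $o(1)$. Averaging over these factors as in Proposition~\ref{prop:lower} shows that the convex hulls have the same limit.
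\end{remark}

\begin{remark}
Formula \eqref{eq:excess} holds for every $X$. Together with Proposition~\ref{prop:lower} and Theorem~\ref{thm:disc}, it shows that every limit point of $\pi t(\gldim(\sigma_{tH})-n)$ lies between $\max\{0,\kappa(K_X,H)\}$ and $\kappa(D,H)$, for any nef $D$ such that $D-K_X$ is nef. In particular, the excess has order exactly $1/t$ whenever $-K_X$ is not nef. We do not know whether the lower bound is always the limit.
\end{remark}

\end{document}
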